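# Minimising Submodular Functions from Noisy Evaluations at the Near-Optimal Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

Submodular minimisation is a basic problem in combinatorial optimisation, game theory and machine learning. In many applications, the value of a set can only be measured with noise. For $n$ elements and $T$ measurements, Ito (2019) showed that the best achievable error lies between $n/\sqrt T$ and $n^{3/2}/\sqrt T$. We close this gap up to logarithmic factors. We give a polynomial-time algorithm, `Split-and-Descend`, whose expected error is $O(n\log^{7/2}T/\sqrt T)$. Its cumulative regret is $O(n\sqrt T\log^{7/2}T)$, which also determines the minimax regret of stochastic bandit submodular minimisation up to logarithmic factors. The algorithm uses its own past iterates to decide which elements may be perturbed independently. The analysis moves the minimiser into the convex hull of past vertices and applies a Sudakov–Fernique inequality for Lovász extensions.

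## 1 Introduction

Submodular functions model cuts in networks, energies in image segmentation, and costs with economies of scale. They also describe convex cooperative games, where finding the coalition with the strongest objection to an allocation is a submodular minimisation problem. With exact values, a minimiser can be found in polynomial time. Often, however, a value comes from an experiment or a simulation, and each measurement gives one noisy number for one set.

Ito [2] studied this model. He gave an algorithm with expected error $O(n^{3/2}/\sqrt T)$ and proved a lower bound of order $n/\sqrt T$. He matched the lower bound when two or more values of the same random function are observed together and that function is itself submodular. With a single observation per round, a gap of $\sqrt n$ remained.

The same gap appears for cumulative regret. To our knowledge, the best published bound of order $\sqrt T$ is $\tilde O(n^{3/2}\sqrt T)$, obtained by treating the Lovász extension as a general convex function [5, 6, 7]. General convex bandits can force regret $\Omega(n^{4/3}\sqrt T)$ [8]. An algorithm with regret near $n\sqrt T$ must therefore use more than a general guarantee for convex losses.

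Tran et al. [1] learn a point in the core of a convex game from noisy rewards by averaging marginal vectors. A single vertex of a polytope tolerates no perturbation, whereas an average of several vertices does. A similar effect appears in our analysis. We make three contributions. **(1)** We propose `Split-and-Descend`, which explores by perturbing the cells of nested partitions generated by its own history. **(2)** We show that, at a suitable average of the minimiser and past vertices, this exploration costs only a constant fraction of the algorithm's own average excess loss. **(3)** We prove regret $\tilde O(n\sqrt T)$ and error $\tilde O(n/\sqrt T)$. Both are optimal up to logarithmic factors, and neither requires strict submodularity or a gap between values.

## 2 Related Work

**Submodular Minimisation with Noise.** Hazan and Kale [3] introduced the bandit problem and proved regret $O(nT^{2/3})$ for adversarial losses. The closest work to ours is [2], whose model we use. Ito [4] later obtained gap-dependent bounds, and Farzin et al. [9] studied dynamic regret. These works do not improve the exponent $3/2$ in the worst-case rate.

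**Convex Bandits.** Fokkema et al. [5] obtained regret $\tilde O(n^{3/2}\sqrt T)$ for stochastic convex bandits; see [6] for the application to submodular functions. Bakhtiari et al. [7] recently reached that rate for adversarial losses. The lower bound $\Omega(n^{4/3}\sqrt T)$ is due to Rajaraman and Han [8]. Our result shows that stochastic submodular bandits are easier than general stochastic convex bandits by a polynomial factor in $n$.

**Learning the Core.** The vertices of the core of a convex game are its marginal vectors [11]. Tran et al. [1] estimate $n$ of them. They prove that, once the confidence sets are small enough, the average of the estimates lies in the convex hull of every choice of points from those sets. They do not consider minimisation. Like them, we average marginal vectors, but we use none of their theorems.

**Borrowed Techniques.** One-point estimation of a smoothed gradient follows [12]. Smoothing with the learner's own distribution, and absorbing the cost into the regret, is an idea from the kernel method of [13]. Theorem 2 adapts the interpolation proof of the Sudakov–Fernique inequality [14] and is closely related to the supermodular ordering of Gaussian vectors [15]. We also use the hyperbolic entropy of [16], the analysis of moving comparators in [17], and the smaller-half argument for partition refinement [18]. The new ingredient is the hierarchy of partitions, which controls the cost of smoothing and the variance simultaneously.

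## 3 Problem Description

### 3.1 Preliminaries

**Notations.** Let $N=\{1,\dots,n\}$. We write $\mathbf 1_U$ for the indicator vector of $U$, and $\{x>\tau\}$ for $\{i:x_i>\tau\}$. The symbols $\vee,\wedge$ denote coordinatewise maximum and minimum. Put $\rho(x)=\max_i x_i-\min_i x_i$ and $a_+=\max(a,0)$. Constants in $O(\cdot)$ are absolute, and $\tilde O(\cdot)$ also hides logarithmic factors.

**Definition 1 (Submodular function).** A set function $f$ is submodular if $f(A\cup B)+f(A\cap B)\le f(A)+f(B)$ for all $A,B$.

Fix a submodular $f:2^N\to[0,1]$, with minimiser $S^\star$ and minimum $f^\star$. Add two elements to form $V=N\cup\{\bot,\top\}$, and put $m=n+2$. Define $h(\varnothing)=h(V)=0$, and $h(U)=f(U\cap N)$ for every other $U\subseteq V$.

The function $h$ is submodular. For nested sets the inequality is an identity. For other pairs, $\varnothing$ and $V$ occur only on the left side, where replacing a nonnegative value by zero preserves the inequality.

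**Definition 2 (Extension and domain).** Let
$$H(x)=\int_{\mathbb R}h(\{x>\tau\})\,d\tau\quad(x\in\mathbb R^V),\qquad K=\{x\in[0,1]^V:x_\bot=0,\ x_\top=1\}.$$

Thus $H$ is the Lovász extension of $h$. We use three facts. The first is Lovász's theorem [10], and the other two follow from the definition.

- **(H1)** $H$ is the maximum of the finitely many linear functions given by the marginal vectors of $h$. Hence it is convex, Lipschitz, positively homogeneous and subadditive.
- **(H2)** We have $H(x+c\mathbf 1_V)=H(x)$ and $H(x\vee x')+H(x\wedge x')\le H(x)+H(x')$. Also, $H(\mathbf 1_U)=h(U)$ and $0\le H(x)\le\rho(x)$.
- **(H3)** Let $x\in K$ and $U=\{x>\tau\}$, with $\tau$ uniform on $[0,1)$. Then $\mathbf 1_U\in K$, $h(U)\ge f^\star$, $\mathbb E\mathbf 1_U=x$ and $\mathbb Eh(U)=H(x)$.

### 3.2 Problem Setting

The learner does not know $f$. In round $t$ it chooses $S_t\subseteq N$ and observes $r_t\in[0,1]$. Conditionally on the past and on the learner's random choices so far, $r_t$ has mean $f(S_t)$. The noisy values need not come from a submodular function, and other bounded ranges are handled by rescaling.

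After $T$ rounds the learner outputs a set $\hat S$. Its performance is measured by
$$\mathrm{Err}_T=\mathbb Ef(\hat S)-f^\star,\qquad \mathrm{Reg}_T=\mathbb E\sum_{t=1}^T\big(f(S_t)-f^\star\big).$$
Returning a uniformly random query gives $\mathrm{Err}_T=\mathrm{Reg}_T/T$. The question is whether $\mathrm{Err}_T=\tilde O(n/\sqrt T)$ is achievable for every $f$.

## 4 Learning a Minimiser

### 4.1 Geometric Intuition

We minimise a Gaussian smoothing of $H$, whose gradient is an average of marginal vectors. If a coordinate is perturbed with width $w$, one query estimates its derivative with variance about $1/w$. Wide perturbations are therefore informative. They can also be costly: if $f$ penalises separating two elements, those elements should move together.

The learner's history shows which separations are cheap. Let $U_1,\dots,U_k$ be level sets of past iterates, and let $x^\star=\mathbf 1_{S^\star\cup\{\top\}}$. In a step resembling the averaging in [1], replace the vertex $x^\star$ by an average
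$$u=\Big(1-\sum_e\alpha_e\Big)x^\star+\sum_e\alpha_e\mathbf 1_{U_e}.$$
If the coefficient of each $\mathbf 1_{U_e}$ is perturbed by at most $\alpha_e$, the result is still a nonnegative combination of the same vertices. Its value is then controlled by theirs.

This gives only $k$ directions of exploration. Submodularity gives many more. We will show that every cell of the partition generated by $U_1,\dots,U_k$ can be perturbed independently, with comparable width and no greater cost. There may be as many as $2^k$ cells.

We do this at every scale. Level $j$ uses $2^j$ past sets, each of weight about $2^{-j}$, so its variance is about $2^j$. Each element can lie on the smaller side of a split only $\log_2 m$ times. It follows that the part of an average iterate missed by the level-$j$ partition has $\ell_1$ norm $\tilde O(n2^{-j})$. Entropic mirror descent pays the product of this norm and the variance, which is $\tilde O(n)$ at every level.

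### 4.2 `Split-and-Descend` Algorithm

Assume that $T$ is a power of two, put $\ell=\log_2T$, and assume $\sqrt T\ge\max(m,2\ell^2)$. Other horizons are covered in Appendix D. Set
$$J=\Big\lfloor\log_2\frac{\sqrt T}{\ell^2}\Big\rfloor,\qquad L=4\sqrt\ell,\qquad w_j=\frac{2^{-j}}{8LJ},\qquad\eta=\frac1{100\sqrt{\ell T}}.$$
These choices give $1\le J\le\ell/2$, $2\log_2m\le\ell$ and $2m(J+1)\le T$.

**Partitions.** The algorithm maintains partitions $\mathcal P_0,\dots,\mathcal P_J$ of $V$, each refining the previous one. The last consists of singletons. To *split* a partition by $U$ is to replace every cell $C$ by the nonempty sets among $C\cap U$ and $C\setminus U$.

Let $\Pi_{t,j}$ average a vector over each cell of $\mathcal P_j$ at the start of round $t$, and let $\Pi_{t,-1}=0$. Define
$$D_{t,j}=\Pi_{t,j}-\Pi_{t,j-1},\qquad D_tx=(D_{t,0}x,\dots,D_{t,J}x).$$
The components of $D_tx$ sum to $x$. For $x\in K$, all their entries lie in $[-1,1]$.

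**Regulariser.** For an array $y=(y^0,\dots,y^J)$ of vectors in $\mathbb R^V$, let
$$\Psi(y)=\sum_{j,i}\psi_j(y_i^j),\qquad\psi_j(a)=a\operatorname{arsinh}(a/w_j)-\sqrt{a^2+w_j^2}.$$
Its Bregman divergence is $B(z,y)=\Psi(z)-\Psi(y)-\langle\nabla\Psi(y),z-y\rangle$. Norms and inner products of arrays are taken over all entries.

> **Algorithm 1: `Split-and-Descend`**
>
> Set $\mathcal P_0=\dots=\mathcal P_{J-1}=\{V\}$ and choose any $x_1\in K$. For $t=1,\dots,T$:
>
> 1. Draw independent standard Gaussians $Z_{j,C}$ for $0\le j\le J$ and $C\in\mathcal P_j$. Put $W_t=\sum_{j,C}w_jZ_{j,C}\mathbf 1_C$ and $X=x_t+W_t$.
> 2. Draw $\tau$ uniformly from $[\min X,\max X)$. Query $S_t=\{X>\tau\}\cap N$ and compute $\hat g_t$ by (1).
> 3. Set $y_t'=\arg\min_{y\in D_tK}\ \eta\langle\hat g_t,y\rangle+B(y,D_tx_t)$.
> 4. For $j=J-1,\dots,0$ in this order, if $T/2^j$ divides $t$:
>    - draw $s$ uniformly from $\{t-T/2^j+1,\dots,t\}$ and $\tau'$ uniformly from $[0,1)$;
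>    - *record* $U=\{x_s>\tau'\}$ at level $j$;
>    - split $\mathcal P_j,\dots,\mathcal P_{J-1}$ by $U$.
> 5. Set $x_{t+1}=\arg\min_{x\in K}B(D_{t+1}x,y_t')$.
>
> Return one of $S_1,\dots,S_T$, chosen uniformly at random.

**Gradient Estimate.** Let $\mathcal E_t$ be the event that all $|Z_{j,C}|\le L$ in round $t$. Let $I_{j,C}(\tau)$ indicate that $|X_i-w_jZ_{j,C}-\tau|\le Lw_j$ for some $i\in C$. For $i\in C\in\mathcal P_j$, define
$$\hat g_{t,i}^{\,j}=\mathbb 1[\mathcal E_t]\;I_{j,C}(\tau)\;\frac{\rho(X)\,r_t\,Z_{j,C}}{w_j|C|}.\tag{1}$$
A cell thus receives a nonzero estimate only when the threshold passes near one of its elements.

**Remark 1 (Computation).** Steps 3 and 5 minimise explicit strongly convex functions over an $n$-dimensional cube, with condition number $O(1/w_J)$. We analyse exact minimisers. Appendix D shows that inverse-polynomial accuracy suffices, so projected gradient descent gives running time polynomial in $n$ and $T$.

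## 5 Main Results

We first recall the rate to be matched. This lower bound is due to Ito [2]. Appendix A gives a short proof in our normalisation.

**Theorem 1 (Lower bound).** For every learner there is an instance with $\mathrm{Err}_T\ge\frac1{16}\min(1,n/\sqrt T)$. Consequently, the minimax regret is at least $\frac1{16}\min(T,n\sqrt T)$.

Write $\mathbb E_t$ for expectation given the history before round $t$, and define
$$G_t(x)=\mathbb E_tH(x+W_t),\qquad\bar R=\sum_{t=1}^T\mathbb E\big[G_t(x_t)-f^\star\big].$$
The function $G_t$ is convex. It is smooth because level $J$ makes $W_t$ nondegenerate. Jensen's inequality gives $G_t\ge H$.

### 5.1 On the Cost of Smoothing

Gaussian perturbations of $H$ can be compared through their pairwise differences alone.

**Theorem 2 (Gaussian comparison for Lovász extensions).** Let $W,Y$ be centred Gaussian vectors in $\mathbb R^V$ with $\mathbb E(W_i-W_k)^2\le\mathbb E(Y_i-Y_k)^2$ for all $i,k$. Then, for every $u\in\mathbb R^V$,
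$$\mathbb EH(u+W)\le\mathbb EH(u+Y).$$

**Remark 2 (Why convexity is not enough).** For this conclusion to hold for all convex functions, the covariance of $Y$ would have to dominate that of $W$. In Theorem 2, $Y$ may have rank $O(\log n)$ while $W$ has full rank.

Let $\mathcal L_t$ index the sets recorded before round $t$, with repetitions. If $U_e$ was recorded at level $j(e)$, give it weight
$$\alpha_e=2Lw_{j(e)}=\frac{2^{-j(e)}}{4J}.$$
Level $j$ records $2^j$ sets, so the weights over the whole run sum to $1/4$. Our comparator, used only in the analysis, is
$$u_t=\Big(1-\sum_{e\in\mathcal L_t}\alpha_e\Big)x^\star+\sum_{e\in\mathcal L_t}\alpha_e\mathbf 1_{U_e}\in K.\tag{2}$$

**Lemma 1.** For every $t\le T$,
$$\mathbb EG_t(u_t)-f^\star\le\frac{\bar R}{4T}+\frac{\ell^2}{\sqrt T}.$$

Summed over the rounds, the first term is a quarter of the quantity we wish to bound, so it can be absorbed.

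### 5.2 On the Partitions

Fine levels carry little of the iterate, and the decomposition changes slowly. Neither fact depends on $f$.

**Lemma 2.**

(a) For $0\le j\le J$, we have $\sum_{t=1}^T\mathbb E\|D_{t,j}x_t\|_1\le2^{1-j}m\ell T$.

(b) On every run, $\sum_{t=1}^T\|D_{t+1}u_{t+1}-D_tu_t\|_1\le4(J+1)m\ell$.

### 5.3 Regret and Sample Complexity Analysis

The next lemma bounds the bias and variance of the gradient estimate.

**Lemma 3.** For all $t,j,i$,
$$\big|\mathbb E_t\hat g^{\,j}_{t,i}-(\Pi_{t,j}\nabla G_t(x_t))_i\big|\le T^{-2},\qquad\mathbb E_t(\hat g^{\,j}_{t,i})^2\le\frac{3L}{w_j},\qquad\eta|\hat g^{\,j}_{t,i}|\le1.$$

Mirror descent weights each squared estimate by the size of the corresponding entry of the iterate.

**Lemma 4.** Put $y_t=D_tx_t$, $z_t=D_tu_t$ and $\Lambda=\operatorname{arsinh}(1/w_J)$. On every run,
$$\sum_t\langle\hat g_t,y_t-z_t\rangle\le\frac{2\Lambda}\eta\Big(\|z_1-y_1\|_1+\sum_t\|z_{t+1}-z_t\|_1\Big)+2\eta\sum_{t,j,i}\big(w_j+|y^j_{t,i}|\big)(\hat g^{\,j}_{t,i})^2.$$

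In the last sum, the factor $2^{-j}$ from Lemma 2 cancels the factor $2^j$ from Lemma 3. This gives our main theorem.

**Theorem 3.** For every $n\ge1$, $T\ge2$ and submodular $f:2^N\to[0,1]$, `Split-and-Descend` achieves
$$\mathrm{Reg}_T=O\big(n\sqrt T\log^{7/2}T\big),\qquad\mathrm{Err}_T=O\Big(\frac{n\log^{7/2}T}{\sqrt T}\Big).$$
Hence, up to logarithmic factors, the minimax regret is $\min(T,n\sqrt T)$ and the minimax error is $\min(1,n/\sqrt T)$.

**Corollary 1.** For $\varepsilon,\delta\in(0,1/2)$, a set of value at most $f^\star+\varepsilon$ can be found with probability at least $1-\delta$ using
$$O\Big(\frac{n^2\log^7(n/\varepsilon)\log(1/\delta)+\log^2(1/\delta)}{\varepsilon^2}\Big)$$
queries.

**Example 1 (Auditing an allocation).** Take a convex stochastic game as in [1], with expected rewards $\mu$. Let $a\ge0$ be an allocation with $a(N)\le1$. The function $f(S)=(1+a(S)-\mu(S))/2$ fits our model. Thus $\tilde O(n^2/\varepsilon^2)$ observed rewards suffice to find a coalition whose excess $\mu(S)-a(S)$ is within $\varepsilon$ of the largest.

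## 6 Conclusion and Future Work

We have determined the minimax error and regret of submodular minimisation with stochastic evaluations, up to a factor $\log^{7/2}T$. The lower bound already holds for modular functions, so interactions between elements raise the worst-case statistical cost by at most logarithmic factors. We do not know whether any logarithm is necessary. Our proof also requires a fixed mean function, because Lemma 1 evaluates past sets under the current loss. It would be interesting to know how much drift the method tolerates.

## Appendix A. The Lower Bound

**Proof of Theorem 1.** Put $\gamma=\min\big(1/(2n),1/(4\sqrt T)\big)$. For $\sigma\in\{\pm1\}^n$, let the feedback be Bernoulli with mean
$$f_\sigma(S)=\tfrac12+\gamma\sum_i\sigma_i\big(\mathbb 1[i\in S]-\tfrac12\big)\in[\tfrac14,\tfrac34].$$
This function is modular, with minimiser $\{i:\sigma_i=-1\}$. Each misclassified element costs $\gamma$.

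Flipping $\sigma_i$ changes every mean by $\gamma$. For Bernoulli laws, $\mathrm{KL}(p,q)\le(p-q)^2/(q(1-q))$. By the chain rule, the two laws of the interaction have divergence at most $16T\gamma^2/3\le1/3$. Pinsker's inequality bounds their total variation distance by $1/2$.

For uniform $\sigma$, each element is therefore misclassified with probability at least $1/4$. The average error is at least $\gamma n/4$, which proves the first claim. The second follows by returning a uniformly random query. ∎

## Appendix B. On the Cost of Smoothing

**Proof of Theorem 2.** For $\epsilon>0$, put $F(x)=\mathbb EH(x+\epsilon\xi)$, with $\xi$ a standard Gaussian vector. Since $H$ is Lipschitz, $F$ is smooth with bounded first and second derivatives, and $F\to H$ uniformly as $\epsilon\to0$. It suffices to prove the claim for $F$.

The function $F$ inherits the first two properties in (H2). The lattice inequality gives $\partial_{ik}F\le0$ for $i\ne k$. Shift invariance gives $\sum_k\partial_{ik}F=0$ for every $i$.

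Take $W$ and $Y$ independent. Put $M=\operatorname{Cov}(Y)-\operatorname{Cov}(W)$ and $X_\lambda=u+\sqrt\lambda\,Y+\sqrt{1-\lambda}\,W$. For $0<\lambda<1$, Gaussian integration by parts gives
$$\frac d{d\lambda}\mathbb EF(X_\lambda)=\frac12\sum_{i,k}M_{ik}\,\mathbb E\partial_{ik}F(X_\lambda)=-\frac12\sum_{i<k}(M_{ii}+M_{kk}-2M_{ik})\,\mathbb E\partial_{ik}F(X_\lambda).$$
The second equality uses the zero row sums. Each bracket equals $\mathbb E(Y_i-Y_k)^2-\mathbb E(W_i-W_k)^2\ge0$, so the derivative is nonnegative. Comparing $\lambda=0$ with $\lambda=1$ finishes the proof. ∎

**Proof of Lemma 1.** In the first two steps we condition on the history before round $t$.

*First step: a dominating perturbation.* Take independent standard Gaussians $\xi_e$, $e\in\mathcal L_t$, and an independent standard Gaussian vector $\xi\in\mathbb R^V$. Put
$$Y=\sum_{e\in\mathcal L_t}2w_{j(e)}\xi_e\mathbf 1_{U_e}+w_J\xi.$$
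For $i\ne k$, let $j$ be the smallest level whose partition separates them. The partitions are nested, so
$$\mathbb E_t(W_{t,i}-W_{t,k})^2=2\sum_{q=j}^Jw_q^2\le\tfrac83w_j^2.$$
If $j<J$, some set recorded at a level at most $j$ separates $i$ and $k$. It contributes at least $4w_j^2$ to $\mathbb E_t(Y_i-Y_k)^2$. If $j=J$, the left side equals $2w_J^2$, which is the contribution of $w_J\xi$. Theorem 2 now gives $G_t(u_t)\le\mathbb E_tH(u_t+Y)$.

*Second step: the average absorbs the perturbation.* By (2) and (H1),
$$H(u_t+Y)\le\Big(1-\sum_e\alpha_e\Big)f^\star+\sum_e2w_{j(e)}H\big((L+\xi_e)\mathbf 1_{U_e}\big)+w_JH(\xi).$$
For real $c$,
$$H(c\mathbf 1_U)=c_+h(U)+(-c)_+h(V\setminus U)\le c\,h(U)+2(-c)_+.$$
We have $\mathbb E(-L-\xi_e)_+\le e^{-L^2/2}$ and $\sum_e4w_{j(e)}\le1$. Moreover,
$$w_J\,\mathbb EH(\xi)\le w_J\,\mathbb E\rho(\xi)\le2w_J\sqrt{2\ln m}\le2w_J\sqrt\ell=\frac{2^{-J}}{16J}\le\frac{\ell^2}{8\sqrt T}.$$
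Since $e^{-L^2/2}=e^{-8\ell}\le T^{-11}$, we obtain
$$G_t(u_t)-f^\star\le\sum_{e\in\mathcal L_t}\alpha_e\big(h(U_e)-f^\star\big)+\frac{\ell^2}{\sqrt T}.\tag{3}$$

*Third step: the cost of the recorded sets.* Every summand in (3) is nonnegative, so we may extend the sum to $\mathcal L_{T+1}$. Level $j$ records one set from each block of $T/2^j$ consecutive rounds. By (H3), the conditional expected value of that set is the average of $H(x_s)$ over its block. Hence
$$\mathbb E\sum_{e\in\mathcal L_{T+1}}\alpha_e\big(h(U_e)-f^\star\big)=\sum_{j=0}^{J-1}\frac{2^{-j}}{4J}\cdot\frac{2^j}T\sum_{s=1}^T\mathbb E\big[H(x_s)-f^\star\big]\le\frac{\bar R}{4T},$$
where we used $H\le G_s$. Taking expectations in (3) proves the lemma. ∎

## Appendix C. On the Partitions

For a partition $\mathcal P$ and a set $U$, define
$$\nu(\mathcal P,U)=\sum_{C\in\mathcal P}\min\big(|C\cap U|,|C\setminus U|\big).$$

*Fact 1. Along any sequence of splits of a partition of $V$, the values of $\nu$ sum to at most $m\ell/2$.*

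Charge one unit to every element on the smaller side of a split cell, breaking ties arbitrarily. Each charge at least halves the cell of that element. The total is thus at most $m\log_2m\le m\ell/2$.

*Fact 2. Let $\Pi,\Pi'$ be the averaging operators before and after $\mathcal P$ is split by $U$. Then $\|\Pi'v-\Pi v\|_1\le2\nu(\mathcal P,U)$ for all $v\in[0,1]^V$.*

Suppose that a cell splits into $A,A'$, on which $v$ has means $a,a'$. Its contribution to the norm is
$$\frac{2|A||A'|}{|A|+|A'|}\,|a-a'|\le2\min(|A|,|A'|).$$

We also use that averaging operators do not increase the $\ell_1$ norm.

**Proof of Lemma 2(a).** For $j=0$, the claim follows from $\|\Pi_{t,0}x_t\|_1\le m$. We now fix $0\le j<J$ and prove it for $j+1$.

Consider one of the $2^j$ blocks of level $j$. The partition $\mathcal P_j$ changes only at multiples of $T/2^j$, so it is the same in all rounds of the block. Step 4 treats the levels in decreasing order. Thus $\mathcal P_j$ is still unchanged when the set $U$ recorded for this block splits it. Let $\Pi$ be its averaging operator.

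Fact 2 with $v=\mathbf 1_A$ gives $\|\mathbf 1_A-\Pi\mathbf 1_A\|_1\le2\nu(\mathcal P_j,A)$ for every $A$. Since $x_s=\int_0^1\mathbf 1_{\{x_s>\tau\}}d\tau$, the triangle inequality gives
$$\frac{2^j}T\sum_{s\text{ in the block}}\|x_s-\Pi x_s\|_1\le2\,\mathbb E\big[\nu(\mathcal P_j,U)\mid\text{history before }U\text{ is drawn}\big].$$
Summing over the blocks and applying Fact 1, we get
$$\sum_t\mathbb E\|x_t-\Pi_{t,j}x_t\|_1\le2^{-j}m\ell T.$$
Finally, nestedness gives $D_{t,j+1}x_t=\Pi_{t,j+1}(x_t-\Pi_{t,j}x_t)$, which proves the claim. ∎

**Proof of Lemma 2(b).** Recording $U_e$ moves the comparator by $\alpha_e(\mathbf 1_{U_e}-x^\star)$. Hence $\sum_t\|u_{t+1}-u_t\|_1\le m/4$. For every $j$,
$$\|\Pi_{t+1,j}u_{t+1}-\Pi_{t,j}u_t\|_1\le\|u_{t+1}-u_t\|_1+\|(\Pi_{t+1,j}-\Pi_{t,j})u_t\|_1.$$
Apply Fact 2 to each split of $\mathcal P_j$, and then Fact 1. The right side sums over $t$ to at most $m/4+m\ell\le2m\ell$. Each operator $\Pi_{t,j}$ occurs in at most two components of $D_t$, so the total is at most $4(J+1)m\ell$. ∎

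## Appendix D. Regret and Sample Complexity Analysis

Each round uses at most $m(J+1)$ Gaussians. Conditionally on the past,
$$\mathbb P(\mathcal E_t^c)\le2m(J+1)e^{-L^2/2}\le T^{-10}.\tag{4}$$
On $\mathcal E_t$ we have $\|W_t\|_\infty\le2Lw_0\le1/4$. As $\rho(x_t)=1$, it follows that
$$\tfrac12\le\rho(X)\le\tfrac32\quad\text{on }\mathcal E_t.\tag{5}$$

**Proof of Lemma 3.** Fix $j$ and $i\in C\in\mathcal P_j$. Abbreviate $w=w_j$, $Z=Z_{j,C}$ and $I=I_{j,C}$, and put $X'=X-wZ\mathbf 1_C$. Given the past, the vector $X'$ and the function $I(\cdot)$ are independent of $Z$. Also,
$$\int I(\tau)\,d\tau\le2Lw|C|.\tag{6}$$

*Bias.* Gaussian integration by parts in $Z$ gives
$$w|C|\,(\Pi_{t,j}\nabla G_t(x_t))_i=\mathbb E_t[ZH(X)]=\mathbb E_t\Big[Z\int h(\{X>\tau\})\,d\tau\Big].$$
On $[\min X,\max X)$, the integrand is the mean feedback at threshold $\tau$. Outside this interval it is zero. Therefore
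$$w|C|\,\mathbb E_t\hat g^{\,j}_{t,i}=\mathbb E_t\Big[\mathbb 1[\mathcal E_t]\,Z\int I(\tau)h(\{X>\tau\})\,d\tau\Big].$$
The difference between these two expressions is $A_1+A_2$, where
$$A_1=\mathbb E_t\Big[Z\int(1-I(\tau))\big(h(\{X>\tau\})-h(\{X'>\tau\})\big)\,d\tau\Big],$$
$$A_2=\mathbb E_t\Big[\mathbb 1[\mathcal E_t^c]\,Z\int I(\tau)h(\{X>\tau\})\,d\tau\Big].$$
The term involving $X'$ that we inserted in $A_1$ has mean zero, by independence.

The two level sets in $A_1$ differ only if $\tau$ lies between $X'_k$ and $X'_k+wZ$ for some $k\in C$. The set of such $\tau$ with $I(\tau)=0$ has measure at most $|C|w(|Z|-L)_+$. By Cauchy–Schwarz, (4) and (6),
$$|A_1|\le w|C|\,\mathbb E_t\big[Z^2\mathbb 1[\mathcal E_t^c]\big]\le\sqrt3\,w|C|\,T^{-5},\qquad|A_2|\le2Lw|C|\,T^{-5}.$$
The bias is thus at most $(\sqrt3+2L)T^{-5}\le T^{-2}$.

*Second moment.* Given the Gaussians, (6) shows that $I(\tau)=1$ with probability at most $2Lw|C|/\rho(X)$. Using $r_t\in[0,1]$ and (5),
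$$\mathbb E_t(\hat g^{\,j}_{t,i})^2\le\frac{2L}{w|C|}\,\mathbb E_t\big[\mathbb 1[\mathcal E_t]\rho(X)Z^2\big]\le\frac{3L}w.$$

*Size.* By (5), $|\hat g^{\,j}_{t,i}|\le3L/(2w_J)=192\,\ell J2^J\le96\sqrt T\le1/\eta$. ∎

**Proof of Lemma 4.** Since $z_t\in D_tK$, the optimality condition in Step 3 and the three-point identity for $B$ give
$$\eta\langle\hat g_t,y_t-z_t\rangle\le B(z_t,y_t)-B(z_t,y_t')+\big[\eta\langle\hat g_t,y_t-y_t'\rangle-B(y_t',y_t)\big].\tag{7}$$

We bound the bracket by maximising over each entry of $y_t'$ without constraints. The convex conjugate of $\psi_j$ is $\theta\mapsto w_j\cosh\theta$. Write $y^j_{t,i}=w_j\sinh\theta$ and $a=\eta\hat g^{\,j}_{t,i}$, so that $|a|\le1$ by Lemma 3. The maximum for this entry is
$$w_j\big(\cosh(\theta-a)-\cosh\theta+a\sinh\theta\big)\le\tfrac12a^2e^{|a|}w_j\cosh\theta\le2a^2\big(w_j+|y^j_{t,i}|\big).\tag{8}$$
Here we used Taylor's theorem and the inequality $\cosh(\theta+b)\le e^{|b|}\cosh\theta$.

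On $[-1,1]$ we have $|\psi_j'|\le\Lambda$. For arrays with entries in this interval, $B$ is therefore $2\Lambda$-Lipschitz in its first argument in the $\ell_1$ norm. Step 5 makes $y_{t+1}$ the Bregman projection of $y_t'$ onto the convex set $D_{t+1}K$, which contains $z_{t+1}$. Hence
$$B(z_{t+1},y_{t+1})\le B(z_{t+1},y_t')\le B(z_t,y_t')+2\Lambda\|z_{t+1}-z_t\|_1.\tag{9}$$

Insert (8) and (9) into (7) and sum over $t$. The divergences telescope. The claim follows from $B\ge0$ and $B(z_1,y_1)\le2\Lambda\|z_1-y_1\|_1$. ∎

*Inexact steps.* On the same arrays, $B$ is $(2/w_J)$-Lipschitz in its second argument, because $\psi_j''\le1/w_J$. Suppose that Steps 3 and 5 return feasible arrays within $\ell_1$ distance $w_J/T$ of the exact ones. Then (7) and (9) each change by at most $2/T$. The bound in Lemma 4 grows by at most $4/\eta$, which does not affect Theorem 3.

**Proof of Theorem 3.** If $T$ is not a power of two, run the algorithm for the next power of two and stop after $T$ rounds. Every round has nonnegative regret, so this changes only the constant. If $\sqrt T<\max(m,2\ell^2)$, arbitrary queries suffice, since $\mathrm{Reg}_T\le T\le\sqrt T\max(m,2\ell^2)$. We may therefore assume the conditions of Section 4.2.

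*First step: regret against the comparator.* Put $g_t=\nabla G_t(x_t)$. The vector $y_t^j-z_t^j$ lies in the range of the orthogonal projection $\Pi_{t,j}$, and these vectors sum over $j$ to $x_t-u_t$. By convexity,
$$G_t(x_t)-G_t(u_t)\le\langle g_t,x_t-u_t\rangle=\sum_j\langle\Pi_{t,j}g_t,\,y_t^j-z_t^j\rangle.$$
Both $y_t$ and $z_t$ are determined before round $t$, and $\|y_t-z_t\|_1\le2m(J+1)\le T$. The bias bound of Lemma 3 gives
$$\sum_t\mathbb E\big[G_t(x_t)-G_t(u_t)\big]\le1+\mathbb E\sum_t\langle\hat g_t,y_t-z_t\rangle.$$

We apply Lemma 4 to the right side. Since $\Lambda=O(\ell)$, Lemma 2(b) bounds its first term by $O(m\ell^3/\eta)$. By Lemma 3 and Lemma 2(a), the expectation of its second term is at most
$$6L\eta\sum_{j=0}^J\Big(mT+\frac{2^{1-j}m\ell T}{w_j}\Big)=6L\eta(J+1)(1+16LJ\ell)\,mT=O(\eta\,mT\ell^4).$$
With our choice of $\eta$, both terms are $O(m\sqrt T\ell^{7/2})$.

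*Second step: absorbing the cost of smoothing.* Summing Lemma 1 over $t$ and adding it to the bound just proved gives
$$\bar R\le O(m\sqrt T\ell^{7/2})+\frac{\bar R}4+\ell^2\sqrt T.$$
As $\bar R$ is finite, we conclude that $\bar R=O(m\sqrt T\ell^{7/2})$.

*Third step: the queried sets.* Given $X$, the expected value of $f(S_t)-f^\star$ is $(H(X)-f^\star\rho(X))/\rho(X)$. Since $f^\star\ge0$, the numerator satisfies
$$0\le H(X)-f^\star\rho(X)\le H(X)-f^\star(X_\top-X_\bot).$$
Given the past, the last expression has mean $G_t(x_t)-f^\star$. By (4) and (5),
$$\mathbb E_t\big[f(S_t)-f^\star\big]\le2\big(G_t(x_t)-f^\star\big)+T^{-10}.$$
Thus $\mathrm{Reg}_T\le2\bar R+1$. Since $m\le3n$, this is the stated regret bound. The output rule gives the error bound. Theorem 1 and the trivial bounds $\mathrm{Reg}_T\le T$ and $\mathrm{Err}_T\le1$ give the minimax statements. ∎

**Proof of Corollary 1.** By Theorem 3, $O(n^2\varepsilon^{-2}\log^7(n/\varepsilon))$ queries give expected error at most $\varepsilon/4$. Perform $k=\lceil\log_2(2/\delta)\rceil$ runs. Conditionally on the earlier runs, each has error at most $\varepsilon/2$ with probability at least $1/2$, by Markov's inequality. Hence some run succeeds with probability at least $1-\delta/2$.

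Query each of the $k$ outputs $O(\varepsilon^{-2}\log(k/\delta))$ times. By the Azuma–Hoeffding inequality, all empirical means are within $\varepsilon/4$ of the true values with probability at least $1-\delta/2$. On both events, the output with the smallest empirical mean has value at most $f^\star+\varepsilon$. ∎
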